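# Eight matchings and the 23040 symmetries of hyperbolic tetrahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doyle and Leibon proved that the Murakami–Yano formula for the volume of a hyperbolic tetrahedron is generically an identity of scissors classes. They also found a group of 23040 symmetries preserving the scissors class. We give a short proof of both results. The eight terms of the formula correspond to the eight perfect matchings of an ideal octahedron. Two five-term relations express the octahedron through its matchings, and the tangent–chord theorem supplies the angles. The symmetries can then be read off from the formula. The proof covers every finite tetrahedron, and every generalized tetrahedron without an ideal vertex.

## 1 Introduction

The volume of an ideal tetrahedron is a sum of three dilogarithms, one for each of three isosceles pieces (see Milnor [Mi]). For a general hyperbolic tetrahedron, Cho and Kim [CK] found a dilogarithm formula, and Murakami and Yano [MY] found a symmetric one. Ushijima [Us] extended the latter to truncated tetrahedra using Schläfli's differential formula.

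Doyle and Leibon [DL] proved more than an equality of volumes: generically, the two sides of the Murakami–Yano formula are scissors congruent. They replace the tetrahedron by two ideal octahedra and cut these along a diagonal, which gives a less symmetric formula (see also Mohanty [Mo]). They then construct a group of moves on octahedra, and reach the Murakami–Yano formula by composing seven moves. Our goal is to show that the symmetric formula is already present in the original two octahedra.

### 1.1 Volume Formulas

#### 1.1.1 Scissors Congruence

Let $\mathcal P$ be the abelian group generated by the polyhedra of $H^3$, modulo dissection and orientation preserving isometry. We allow ideal vertices, which does not change the group [DS]. We use two general facts, both also assumed in [DL].

* A polyhedron and its mirror image have the same class (Gerling; see [Ne]). So an orientation reversing isometry negates the class of an *oriented* polyhedron.
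* $\mathcal P$ has no 2-torsion (see [DS], [Du]). Theorem 1 does not need this.

A closed oriented polyhedral surface in the Klein ball, embedded or not, encloses a *region*, in which each point is counted with its winding number. A region is an integer combination of polyhedra, so it has a class in $\mathcal P$. This class is additive in the surface, and it is zero if the surface lies in a plane.

Write $\langle y_0,y_1,y_2,y_3\rangle$ for the class of an oriented tetrahedron. Any five points satisfy the *five-term relation*
$$\sum_j(-1)^j\langle y_0,\dots,\widehat{y_j},\dots,y_4\rangle=0,$$
because the five boundaries cancel.

#### 1.1.2 The Ideal Tetrahedron

Put $[w]=\langle\infty,0,1,w\rangle$. This tetrahedron is positively oriented when $\operatorname{Im}w>0$, and its class is zero when $w$ is real. We have
$$[w]=-[1/w]=-[1-w]=-[\bar w].$$
The five-term relation for $\infty,0,1,x,y$ reads
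$$\left[\frac{1-y}{1-x}\right]+\left[\frac{1-1/x}{1-1/y}\right]=[x]+[1/y]+[y/x].\tag{1}$$

Following [DL], we call $\kappa(w)=w/\bar w$ the *clinant* of $w$. Let $x\neq y$ lie on an oriented circle or line with unit tangent vector $\tau$. The chord makes equal angles with the two tangents, so
$$\kappa(x-y)=\tau(x)\,\tau(y).\tag{2}$$
On the unit circle, for example, both sides equal $-xy$.

The isosceles decomposition of [Mi] is the identity
$$2[w]=[\kappa(w)]-[\kappa(1-w)]+[\kappa(1-w)/\kappa(w)]\qquad(w\ne0,1).\tag{3}$$
For real $w$ every term vanishes. Otherwise, move $0,1,w$ by a similarity to points $r,s,t$ of the unit circle. Inversion in this circle gives $\langle0,r,s,t\rangle=-[w]$. The five-term relation for $\infty,0,r,s,t$ becomes $2[w]=[t/s]-[t/r]+[s/r]$, which is (3).

#### 1.1.3 The Murakami–Yano Formula

Number the faces of a tetrahedron $1,2,3,4$. Let $\mathcal A,\mathcal B,\mathcal C,\mathcal D,\mathcal E,\mathcal F$ be the dihedral angles at the edges $12,23,13,34,14,24$. The *circulants* are $\mathbf c=(A,\dots,F)$, where $A=\exp(i\mathcal A)$ and so on. Put
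$$(p_1,p_2,p_3,p_4)=(1,\ ACDF,\ ABDE,\ BCEF),$$
$$(q_1,q_2,q_3,q_4)=(-ABC,\ -CDE,\ -AEF,\ -BDF),$$
$$\alpha=2(AD+BE+CF+ABCDEF+BCD+ACE+ABF+DEF),$$
$$\beta=4(\sin\mathcal A\sin\mathcal D+\sin\mathcal B\sin\mathcal E+\sin\mathcal C\sin\mathcal F),\qquad \delta=|\alpha|^2-\beta^2.$$

Let $\mathcal U$ be the set of $\mathbf c\in(S^1)^6$ with $\delta>0$ and $p_k\ne q_l$ for all $k,l$. On $\mathcal U$ define
$$\rho=\frac{-\beta-i\sqrt\delta}{\alpha},\qquad \mathrm{MY}(\mathbf c)=\sum_{k=1}^4\big([\rho q_k]-[\rho p_k]\big).$$
Since $|\rho|=1$, this is a sum of eight oriented isosceles ideal tetrahedra.

In section 2.1 we attach a generalized tetrahedron $T(\mathbf c)$ to each $\mathbf c\in\mathcal U$. The circulants of any finite tetrahedron lie in $\mathcal U$, and $[T(\mathbf c)]$ is then the class of that tetrahedron.

**Theorem 1.** *For every $\mathbf c\in\mathcal U$,*
$$4[T(\mathbf c)]=\mathrm{MY}(\mathbf c)+\mathrm{MY}(\bar{\mathbf c}).$$

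When $|w|=1$ the volume of $[w]$ is $\operatorname{Im}\mathrm{Li}_2(w)$, so taking volumes gives the Murakami–Yano formula.

**Sketch of Proof:** Choose one ideal end of each edge line. These six points span an octahedron $O$, the other six ends span $O'$, and $2[T]=[O]+[O']$. Each perfect matching of $O$ gives a product of three differences of vertices. The eight products form four pairs $P_k,Q_k$ with a common sum $\Delta$, and $[O]=\sum[Q_k/\Delta]$. The clinants of $P_k/\Delta$ and $Q_k/\Delta$ are $\rho p_k$ and $\rho q_k$. Now apply (3). The full proof is in sections 2.1–2.4.

**Comment 1:** In [DL] the theorem is proved away from 46 hypersurfaces. We remove only the 16 given by $p_k=q_l$, on which a vertex is ideal.

**Comment 2:** The identity $2[T]=[O]+[O']$ is due to Doyle and Leibon, and we reprove it. The use of (3) is also theirs, as is the idea that the quadratic for $\rho$ is a closing condition on four ideal tetrahedra. To our knowledge, the use of matchings is new. It removes the need for their supertetrahedra, their intermediate formula and their puff-and-cut moves.

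### 1.2 Scissors Congruences of the Tetrahedron

Roberts [Ro] observed that the Regge symmetries preserve Euclidean scissors classes, and Mohanty [Mo] proved the hyperbolic analogue. Akopyan and Izmestiev [AI] gave a short proof that these symmetries preserve volume. Doyle and Leibon enlarged the Regge group to the Weyl group $W(D_6)$, which Rudenko [Ru] later explained by means of rational elliptic surfaces.

A tetrahedron is *decorated* if one end of each edge line has been chosen. We consider labeled, decorated, generalized tetrahedra without ideal vertices, up to orientation preserving isometry. The next two statements are from [DL]. We deduce them from Theorem 1 in section 2.5.

**Theorem 2.** *The group $W(D_6)$, of order $23040$, acts faithfully on the space of decorated tetrahedra and preserves scissors classes. It contains the Regge symmetries.*

**Corollary 1.** *The orbit of a generic tetrahedron contains 30 scissors congruent generalized tetrahedra, no two of which are related by an orientation preserving isometry.*

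## 2 Constructions

### 2.1 The Generalized Hyperbolic Tetrahedron

Let $G$ be the Gram matrix of $\mathbf c$. Its diagonal entries are $1$, and $G_{jk}$ is minus the cosine of the angle at the edge $jk$. We begin by checking three known identities (compare [MY], [Us], [DL]).

**Lemma 1.** *Let $\mathbf c\in(S^1)^6$ and $m=ABCDEF$.*

1. $\prod_k(1-zq_k)-\prod_k(1-zp_k)=\tfrac12mz\,(\alpha z^2+2\beta z+\bar\alpha)$.
2. *Some principal $3\times3$ minor of $G$ vanishes if and only if some $p_k$ equals some $q_l$.*
3. $\delta=-16\det G$.

**Proof:** We have $\prod p_k=\prod q_k=m^2$ and $\sum(p_k-q_k)=m\bar\alpha/2$. This gives the coefficients of $z^4$ and $z$. The coefficient of $z^3$ is $m^2$ times the conjugate of that of $z$. The pairwise products of the $q_k$ are $m(A/D)^{\pm1}$ and so on, and those of the $p_k$ are $m(AD)^{\pm1}$ and so on. Hence the coefficient of $z^2$ is $m\beta$, which proves part 1.

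The minor at the vertex $ABC$ is
$$-\big(\cos\mathcal A+\cos(\mathcal B+\mathcal C)\big)\big(\cos\mathcal A+\cos(\mathcal B-\mathcal C)\big).$$
It vanishes exactly when one of the four numbers $-AB^{\pm1}C^{\pm1}$ is $1$. Up to inversion, the 16 such numbers at the four vertices are the ratios $q_l/p_k$. This proves part 2.

Let $S_3$ be the sum, over the four vertices, of the product of the three cosines there. Let $S_4$ and $S_4'$ be the sums, over the three quadrilaterals of edges, of the product of the four cosines and of the four sines. Expand $|\sum(p_k-q_k)|^2$. The diagonal terms give $8$, the ratios $(q_l/p_k)^{\pm1}$ give $8S_3$, and the remaining ratios give $8(S_4+S_4')$. Therefore
$$|\alpha|^2=32(1+S_3+S_4+S_4'),\qquad \beta^2=16\sum\sin^2\!\mathcal A\,\sin^2\!\mathcal D+32S_4',$$
where the sum is over the three pairs of opposite edges. So
$$\delta/16=2+2S_3+2S_4-\sum(1-\cos^2\mathcal A)(1-\cos^2\mathcal D),$$
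which is the expansion of $-\det G$. **q.e.d.**

**The Model:** In the Klein model, let $M$ be the regular Euclidean tetrahedron whose edges $A,\dots,F$ touch the sphere at their midpoints
$$(a,b,c,d,e,f)=(\infty,1,i,0,-1,-i).\tag{4}$$
Let $K$ be $M$ with four small corners cut off. Orient $\mathbf R^{3,1}$ so that the outward unit normals of the faces $1,2,3,4$ of $M$ form a positive basis.

**The Definition:** Let $\mathbf c\in\mathcal U$. The matrix $G$ has negative determinant and a positive semidefinite $2\times2$ block, so its signature is $(3,1)$. It is therefore the Gram matrix of a positive basis $n_1,\dots,n_4$ of $\mathbf R^{3,1}$. The four planes $n_j^\perp$ are determined up to orientation preserving isometry.

Any two of these planes meet in an *edge line*. If the planes are tangent, this line is a single ideal point, which serves as both of its ends. Any three planes meet in a *vertex* $v$, which is finite or hyperideal by part 2 of Lemma 1.

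Let $\sigma_v$ be the point reflection in $v$ if $v$ is finite, and the reflection in the polar plane of $v$ otherwise. In both cases $\sigma_v$ reverses orientation. On each edge line through $v$, it exchanges the two ends and has exactly one fixed point.

Each vertex of $K$ lies on an edge $\ell$ of $M$, near a corner $v$. Send it to the fixed point of $\sigma_v$ on the edge line $\ell$. Each face of $K$ then goes to a planar polygon. We define $T(\mathbf c)$ to be the region enclosed by the resulting surface. It depends only on $G$.

A finite tetrahedron, or else its mirror image, can be deformed to $M$ through labeled Euclidean tetrahedra. Its outward normals then form a positive basis with Gram matrix $G$. So $\mathbf c\in\mathcal U$ by Lemma 1, and $T(\mathbf c)$ is this tetrahedron with multiplicity $+1$.

**Comment:** In [DL] the vertices of $K$ are first sent to the twelve ends of the edge lines, and four half prisms are then removed. The removal slides the vertices back to our fixed points, so the two definitions give the same region.

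### 2.2 Octahedral Buddies

Choose ends $a,b,c,d,e,f$ of the edge lines $A,\dots,F$. They are distinct, since no vertex is ideal. Sending the midpoints of $M$ to these ends turns the regular octahedron into a region $O$. The other six ends give a region $O'$ in the same way. Doyle and Leibon call such a pair *octahedral buddies*.

At the model (4), each of the following four tetrahedra has the positive shape $i$, and together they fill the octahedron. Hence, for any six ends,
$$[O]=\langle a,d,b,c\rangle+\langle a,d,c,e\rangle+\langle a,d,e,f\rangle+\langle a,d,f,b\rangle.\tag{5}$$

**Lemma 2.** $2[T(\mathbf c)]=[O]+[O']$.

**Proof:** The midpoint triangles $abc$, $aef$, $bdf$, $cde$ cut $K$ into the octahedron and four triangular prisms. Map the vertices of $K$ as in section 2.1, and map the midpoints to the chosen ends. Every face of a piece is a triangle or goes into a face plane. So the pieces give regions $O$ and $R_v$, one $R_v$ for each vertex.

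In the sum of their boundaries, the four cutting triangles cancel. Each midpoint stays on its edge line, so what remains differs from the boundary of $T$ only by closed surfaces lying in the face planes. Thus
$$[T]=[O]+\sum_v[R_v],\qquad\text{and likewise}\qquad[T]=[O']+\sum_v[R_v'].$$
The reflection $\sigma_v$ fixes three vertices of $R_v$ and sends the other three to the opposite ends of their lines. It therefore carries $R_v$ to $R_v'$, and $[R_v']=-[R_v]$. Add the two equations. **q.e.d.**

### 2.3 The Eight Matchings

Choose a coordinate in which all the ends are finite. The eight perfect matchings of the octahedron give the following products.

| $k$ | $P_k$ | $Q_k$ |
|---|---|---|
| 1 | $(a-e)(b-f)(c-d)$ | $(d-b)(e-c)(f-a)$ |
| 2 | $(a-b)(e-c)(f-d)$ | $(d-e)(b-f)(c-a)$ |
| 3 | $(d-e)(b-c)(f-a)$ | $(a-b)(e-f)(c-d)$ |
| 4 | $(d-b)(e-f)(c-a)$ | $(a-e)(b-c)(f-d)$ |

The two columns contain the same twelve factors, so
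$$\prod_k P_k=\prod_k Q_k.\tag{6}$$

**Lemma 3.** *For any six distinct points, $\Delta=P_k+Q_k$ is independent of $k$. If $\Delta\neq0$, then*
$$[O]=\sum_k[Q_k/\Delta].$$

**Proof:** Each point occurs once in each product, so a Möbius transformation multiplies all eight products by a common factor. We may therefore take $d=0$, divide by $a$, and let $a\to\infty$. The four pairs $(P_k,Q_k)$ become
$$\big(c(b-f),\ b(e-c)\big),\quad\big(f(e-c),\ e(b-f)\big),\quad\big(e(b-c),\ c(e-f)\big),\quad\big(b(e-f),\ f(b-c)\big).$$
Each pair has sum $be-cf$.

Since $[w]=[1-1/w]$, we have $[Q_k/\Delta]=[-P_k/Q_k]$. Applying (1) twice gives
$$[Q_1/\Delta]+[Q_2/\Delta]=\left[\frac{1-f/b}{1-e/c}\right]+\left[\frac{1-c/e}{1-b/f}\right]=\left[\frac ec\right]+\left[\frac bf\right]+\left[\frac{cf}{be}\right],$$
$$[Q_3/\Delta]+[Q_4/\Delta]=\left[\frac{1-b/c}{1-f/e}\right]+\left[\frac{1-e/f}{1-c/b}\right]=\left[\frac fe\right]+\left[\frac cb\right]+\left[\frac{be}{cf}\right].$$
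The last terms cancel, and the other four make up (5). **q.e.d.**

### 2.4 The Clinants

The faces $1,2,3,4$ meet the sphere at infinity in the circles through
$$ace,\qquad abf,\qquad bcd,\qquad def.$$
Orient circle $j$ as the boundary of the disc toward which $n_j$ points, and let $\tau_j$ be its unit tangent vector. Where circles $j$ and $k$ meet, the real part of $\tau_j/\tau_k$ is the inner product of $n_j$ and $n_k$. The values of $\tau_j/\tau_k$ at the two intersection points are conjugate. So there is exactly one choice of ends for which
$$\frac{\tau_2(a)}{\tau_1(a)}=-A,\quad\frac{\tau_3(b)}{\tau_2(b)}=-B,\quad\frac{\tau_1(c)}{\tau_3(c)}=-C,\quad\frac{\tau_4(d)}{\tau_3(d)}=-D,\quad\frac{\tau_4(e)}{\tau_1(e)}=-E,\quad\frac{\tau_4(f)}{\tau_2(f)}=-F.\tag{7}$$
We use these ends for $O$. The vertices of $O'$ then satisfy (7) with $\bar{\mathbf c}$ in place of $\mathbf c$.

**Lemma 4.** *We have $\Delta\ne0$. If $z=\kappa(P_1/\Delta)$, then*
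$$\kappa(P_k/\Delta)=zp_k,\qquad\kappa(Q_k/\Delta)=zq_k.\tag{8}$$

**Proof:** Every factor in the table is a chord of one of the four circles. By (2), the clinant of a matching is a product of six unit tangents, one at each point. The circles used at $a,b,c,d,e,f$, in this order, are as follows.

| | $k=1$ | $k=2$ | $k=3$ | $k=4$ |
|---|---|---|---|---|
| $P_k$ | 123312 | 221414 | 233442 | 131344 |
| $Q_k$ | 231312 | 121442 | 223344 | 133414 |

The entry for $P_1$ lists the denominators in (7). Each place where another entry differs from it contributes the corresponding factor $-A,\dots,-F$. This gives $\kappa(P_k/P_1)=p_k$ and $\kappa(Q_k/P_1)=q_k$. If $\Delta$ were zero, we would have $q_1=\kappa(-1)=p_1$, contrary to $\mathbf c\in\mathcal U$. **q.e.d.**

**Lemma 5.** $z=\rho$.

**Proof:** The quantity $\bar w\,(1-\kappa(w))=\bar w-w$ changes sign when $w$ is replaced by $1-w$. Taking $w=P_k/\Delta$ gives
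$$\overline{P_k}\,(1-zp_k)=-\overline{Q_k}\,(1-zq_k).$$
Multiply over $k$ and use (6) to get $\prod(1-zp_k)=\prod(1-zq_k)$. By Lemma 1, $\alpha z^2+2\beta z+\bar\alpha=0$, and so
$$(\alpha z+\beta)^2=-\delta=16\det G=-16N^2,\qquad\text{where }N=\det(n_1,n_2,n_3,n_4).\tag{9}$$
Since $N>0$, it remains to prove
$$\alpha z+\beta=-4iN.\tag{10}$$

Let the six points vary over the connected manifold $X\subset\mathbf C^6$ on which they are distinct and $\Delta\ne0$. Draw the circles $ace$, $abf$, $bcd$, $def$, orient them in any way, and define $\mathbf c$ by (7). The derivations of (8) and (9) hold throughout $X$.

Reversing one circle leaves $z$ alone. It negates $N$ and the three circulants of that face, and hence negates $\alpha$ and $\beta$. So whether either of the two functions $\alpha z+\beta\pm4iN$ vanishes does not depend on the orientations.

Orient each circle by the listed order of its three points. The two functions are then real analytic on $X$, and their product is zero by (9). Hence one of them vanishes identically.

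To see which, take the model (4) with its outward normals, moved into $X$ by a Möbius transformation. There $\mathbf c=(1,\dots,1)$, so $\alpha=16$, $\beta=0$ and $N=4$. Also
$$P_1/\Delta=\frac{c(b-f)}{be-cf}=\frac{1-i}{2},$$
so $z=-i$. Thus $\alpha z+\beta-4iN\neq0$ at this point, and (10) holds on all of $X$. **q.e.d.**

Ushijima [Us] uses the same model to fix a constant of integration.

#### 2.4.1 Proof of Theorem 1

By Lemma 3, $2[O]=\sum_k2[Q_k/\Delta]$. Apply (3) with $w=Q_k/\Delta$ and $1-w=P_k/\Delta$. Lemmas 4 and 5 give
$$2[O]=\mathrm{MY}(\mathbf c)+\sum_k[p_k/q_k].$$
The same lemmas apply to $\bar{\mathbf c}$, which has the same normals and whose octahedron is $O'$. So
$$2[O']=\mathrm{MY}(\bar{\mathbf c})+\sum_k\big[\,\overline{p_k/q_k}\,\big].$$
When we add these equations the two sums cancel. By Lemma 2, the left side is $4[T(\mathbf c)]$. **q.e.d.**

### 2.5 The Group

We use the logarithms of the balanced coordinates of [DL]:
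$$x=(\mathcal A+\mathcal D,\ \mathcal B+\mathcal E,\ \mathcal C+\mathcal F,\ \mathcal D-\mathcal A,\ \mathcal E-\mathcal B,\ \mathcal F-\mathcal C).$$

By (7), each $\mathbf c\in\mathcal U$ determines a decorated tetrahedron. Conversely, a decorated tetrahedron determines $\mathbf c$ once we choose a positive basis of unit normals. Two such bases differ by negating an even number of normals, and negating two normals adds $\pi$ to the four angles of a quadrilateral. These shifts, together with the shifts of single angles by $2\pi$, generate the lattice
$$L=\{2\pi u:\ u\in\mathbf Z^6,\ \textstyle\sum u_j\text{ even}\}$$
in the $x$ coordinates. So the space of decorated tetrahedra is the image of $\mathcal U$ in the torus $\mathbf R^6/L$, which is a nonempty open set.

The group $W(D_6)$ permutes the $x_j$ and changes an even number of their signs. It has order $6!\cdot2^5=23040$, and it preserves $L$.

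#### 2.5.1 Proof of Theorem 2

The transposition $x_1\leftrightarrow x_4$ is the *flip* $\mathcal A\mapsto-\mathcal A$. It does not change $G$, so it preserves $\mathcal U$ and the left side of Theorem 1.

Let $H$ be the subgroup acting by permutations and even sign changes on $(x_1,x_2,x_3)$ and, separately, on $(x_4,x_5,x_6)$. We show that $H$ preserves $\mathcal U$ and the right side of Theorem 1. Put $s=\exp\frac i2(x_1+x_2+x_3)$. Then
$$\{p_k/s\}=\{\exp\tfrac i2(\pm x_1\pm x_2\pm x_3)\},\qquad\{q_k/s\}=\{-\exp\tfrac i2(\pm x_4\pm x_5\pm x_6)\},$$
with an odd number of minus signs in each exponent. So $H$ permutes each of these two lists. It also fixes
$$\overline{\alpha/s}=2\sum_k(p_k-q_k)/s\qquad\text{and}\qquad\beta=2\sum_{j=1}^3(\cos x_{j+3}-\cos x_j).$$
Hence $H$ fixes $\delta$ and $\rho s$, preserves $\mathcal U$, and permutes the terms of $\mathrm{MY}(\mathbf c)$. It commutes with $x\mapsto-x$, so it preserves $\mathrm{MY}(\bar{\mathbf c})$ as well.

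The flip and $H$ generate $W(D_6)$, since they give all permutations and at least one double sign change. So $W(D_6)$ preserves $4[T]$. As $\mathcal P$ has no 2-torsion, it preserves $[T]$.

The action is faithful, because no linear map other than the identity fixes an open subset of the torus pointwise. The relabelings of the faces lie in $H$. So does the Regge symmetry $x\mapsto(x_1,x_3,x_2,x_4,-x_5,-x_6)$, and together these generate the Regge group. **q.e.d.**

**Comment:** Mohanty [Mo] obtains the Regge symmetry by permuting the terms of the less symmetric formula. Venkatesh and Wang [VW] generate $W(D_6)$ in a similar way, from flips and the symmetries of a formula, for the $6j$ symbol.

#### 2.5.2 Proof of Corollary 1

The six flips and the even relabelings generate a subgroup $\Pi$ of order $2^6\cdot12=768$, and so of index 30.

Let $g,h\in W(D_6)$, and suppose an orientation preserving isometry carries the four planes of $hx$ to those of $gx$. It matches their normals up to order and sign. So $gx=khx+\lambda$ in $\mathbf R^6/L$, where $k$ is a product of flips and a relabeling, and $\lambda$ is the shift caused by negating normals.

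There are finitely many such equations, and a generic $x$ satisfies only those that hold identically. Thus $g=kh$ and $\lambda\in L$. The second condition means that an even number of normals were negated. Both bases are positive, so the relabeling is even and $g\in\Pi h$. The 30 cosets therefore give 30 distinct tetrahedra, which are scissors congruent by Theorem 2. **q.e.d.**

## 3 Questions

Both questions go back to [DL].

**Question 1:** Lemma 3 is purely algebraic, while Lemma 2 uses ideal points. Is there a substitute for Lemma 2 that gives a spherical form of Theorem 1?

**Question 2:** Our proof of Theorem 2 cancels a factor of 4 in $\mathcal P$. Can the matchings be used to dissect a single tetrahedron directly into its Regge image?
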